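\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem*{reftheorem}{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TO}{\mathrm{TO}}

\title{Width-volume inequalities in hyperbolic space and in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how large the fibers of a map to $\R^q$ must be when the domain is a set of given size in hyperbolic space or in a Heisenberg group. In hyperbolic space the answer is sharp up to a constant factor for every $q$. In the Heisenberg groups we find the exponent for every $q$. This proves Hume's predictions for the topological overlap profiles of $\HH^d$, $d \ge 3$, and of the three-dimensional Heisenberg group, and disproves his prediction for $\HH^2$.
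\end{abstract}

\maketitle

In this paper, we slice an arbitrary set of given volume into pieces of codimension $q$, keeping the largest piece as small as possible. In Euclidean space this problem is well understood. We study it in two geometries where different directions scale at different rates.

We measure size by counting balls. For a subset $A$ of a metric space $X$, let $|A|$ be the least number of closed unit balls that cover $A$. The $q$-th topological overlap profile of $X$ is
$$\TO^q_X(r) = \sup_{|Z| \le r} \ \inf_{f : Z \to \R^q} \ \sup_{y \in \R^q} |f^{-1}(y)|,$$
where $f$ ranges over continuous maps. Hume introduced these profiles in \cite{Hu}. He showed that, under a connectivity hypothesis, they are monotone under coarse embeddings. He also computed them for Euclidean space.

\begin{reftheorem} (Hume) If $1 \le q < n$, then $\TO^q_{\R^n}(r) \approx r^{1 - q/n}$.
\end{reftheorem}

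The lower bound is a form of Gromov's waist inequality \cite{Gr1}. The upper bound is a large-scale form of Guth's width-volume inequality \cite{Gu}. Outside Euclidean space, the case $q=1$ is the cutwidth profile of \cite{HHKL}, which is closely tied to the separation profiles of \cite{BST} and \cite{HMT}. For $q \ge 2$ the estimates in \cite{Hu} leave wide gaps. In hyperbolic space they are
$$r^{1 - \frac{q}{d-1}} \lesssim \TO^q_{\HH^d}(r) \lesssim r^{1 - \frac{1}{d-q}} \qquad (2 \le q \le d-2),$$
and $\log r \lesssim \TO^{d-1}_{\HH^d}(r) \lesssim (\log r)^2$. In the Heisenberg group $G_m$ of dimension $2m+1$ they are
$$r^{1 - \frac{q}{m+1}} \lesssim \TO^q_{G_m}(r) \lesssim r^{1 - \frac{q-1}{2m}} \qquad (2 \le q \le 2m).$$
Hume predicted that the lower bounds in hyperbolic space are all sharp, and that $\TO^2_{G_1}(r) \approx r^{1/4}$.

It helps to recall the Euclidean argument and to see where it breaks. Let $k = n-q$. We translate a lattice of side $r^{1/n}$ at random, so that its $k$-skeleton meets little of $Z$. Then we bend the fibers of a linear map so that each one lies on this skeleton, except in a bounded number of cells.

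In hyperbolic space, every decomposition into small cells has a large skeleton, so the cells have to be adapted to $Z$. We cut $Z$ again and again with dyadic boxes in the upper half space. For each coordinate direction separately, we record how far down a dyadic wall a point lies. A point is expensive only if it lies far down in $q$ directions at once. By building this information into the weights that guide the cutting, we make the cost decay geometrically from one round to the next.

\begin{introtheorem} Let $d \ge 2$ and $r \ge 2$. Up to constant factors depending on $d$,
$$\TO^q_{\HH^d}(r) \approx \begin{cases} r^{1 - \frac{q}{d-1}} & \text{if } 1 \le q \le d-2, \\ \log r & \text{if } q = d-1 \text{ and } d \ge 3, \\ (\log r)^2 & \text{if } q = 1 \text{ and } d = 2. \end{cases}$$
\end{introtheorem}

In the Heisenberg group, the size of a skeleton depends on the directions in which it points. After a dilation by $R$, a $k$-dimensional surface has size about $R^k$ if it is horizontal, and about $R^{k+1}$ otherwise. Horizontal surfaces exist only for $k \le m$. As a result, the exponent drops by an extra step in the middle of the range.

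\begin{introtheorem} Let $m \ge 1$, $Q = 2m+2$ and $r \ge 2$.

1. If $1 \le q \le m$, then $\TO^q_{G_m}(r) \approx r^{(Q-q)/Q}$.

2. If $m < q \le 2m$, then for every $\epsilon > 0$,
$$c(m) \, r^{(Q-q-1)/Q} \le \TO^q_{G_m}(r) \le C(m, \epsilon) \, r^{(Q-q-1)/Q + \epsilon}.$$

3. If $q = 2m$, then $\TO^q_{G_m}(r) \approx r^{1/Q}$. In particular, $\TO^2_{G_1}(r) \approx r^{1/4}$.
\end{introtheorem}

We do not know whether the $\epsilon$ can be removed when $m < q < 2m$. Hume also made a prediction for the group Sol, which we do not address.

Several ingredients come from earlier work. The random translation of a skeleton is from \cite{Gu}. Horizontal skeleta go back to Gromov \cite{Gr2}. We build them from jets and use them at many scales, as Young does in his work on filling inequalities \cite{Y}. Our lower bound in $G_m$ transplants Gromov's overlap theorem into the group, in the spirit of the coarse constructions in \cite{Hu}.

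\section{Background}

Constants depend only on the dimension unless we say otherwise. For upper bounds, we may assume that $Z$ is a union of $r$ closed unit balls. We use the following results.

\begin{reftheorem} (Hurewicz, \cite{Hz}) Let $K$ be a compact metric space of dimension at most $q-1$. Every continuous map $K \to \R^q$ is a uniform limit of continuous maps whose fibers have at most $q$ points.
\end{reftheorem}

\begin{reftheorem} (Gromov, \cite{Gr3}) For each $q$ there is a constant $c(q) > 0$ with the following property. For every continuous map from the $q$-skeleton of a simplex to $\R^q$, some point lies in the images of at least a fraction $c(q)$ of the $q$-faces.
\end{reftheorem}

Our basic tool applies the theorem of Hurewicz at every stage of a tower.

\begin{lemma} \label{tower} Let $Z_0, \dots, Z_J$ be compact metric spaces with continuous maps $h_j : Z_{j-1} \to Z_j$, and let $\pi_j = h_j \circ \dots \circ h_1$. For $1 \le j \le J$, let $K_j \subset Z_j$ be a compact set of dimension at most $q-1$. Let $\gamma > 0$. Then there is a continuous map $f : Z_0 \to \R^q$ so that, for all $y$ and $j$, the set $\pi_j(f^{-1}(y)) \cap K_j$ is covered by $q$ sets of diameter less than $\gamma$.
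\end{lemma}

\proof Call a map $g : Z_j \to \R^q$ generic if each fiber meets $K_j$ in at most $q$ points. By the theorems of Hurewicz and Tietze, generic maps are dense. If $g$ is generic, compactness gives an $\epsilon > 0$ so that, for every $y$, the set $K_j \cap g^{-1}(B(y, \epsilon))$ is covered by $q$ sets of diameter less than $\gamma$.

We choose generic maps $g_J, \dots, g_1$ in this order, with corresponding constants $\epsilon_J, \dots, \epsilon_1$. We take $g_j$ within $2^{-j-1} \min_{i > j} \epsilon_i$ of $g_{j+1} \circ h_{j+1}$. Then $f = g_1 \circ h_1$ is within $\epsilon_j/2$ of $g_j \circ \pi_j$ for every $j$. \endproof

Next we fix notation for the Heisenberg group $G = G_m$. It is $\R^m \times \R^m \times \R$ with the product
$$(x,y,z)(x',y',z') = (x+x', \ y+y', \ z+z'+x \cdot y').$$
We write $n = 2m+1$, $Q = 2m+2$ and $k = n-q$. Left translations are affine maps. A curve is horizontal if $dz = x \cdot dy$ along it, and its length is then the length of its projection to $(x,y)$. We use the resulting Carnot-Carath\'eodory metric. A left-invariant Riemannian metric changes $|A|$ by at most a constant factor.

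The automorphism $\delta_t(x,y,z) = (tx, ty, t^2 z)$ multiplies distances by $t$ and volumes by $t^Q$. The integer points form a cocompact lattice $\Gamma$, and $\delta_R \Gamma \subset \Gamma$ for integers $R$. We need the following extension theorem, for $G_m$ viewed as the space of 1-jets of functions on $\R^m$.

\begin{reftheorem} (Wenger, Young, \cite{WY}) If $1 \le j \le m$, then every $L$-Lipschitz map from the unit sphere $S^{j-1}$ to $G_m$ extends to a $CL$-Lipschitz map of the unit ball.
\end{reftheorem}

\begin{lemma} \label{average} Let $R$ be a positive integer. Suppose that $A \subset G$ is invariant under $\delta_R \Gamma$, and that $|A \cap B| \le a$ for every ball $B$ of radius $R$. If $|Z| \le R^Q$, then some left translate $gZ$ obeys $|gZ \cap A| \le Ca$.
\end{lemma}

\proof Choose $g$ uniformly in $\delta_R \Gamma \backslash G$, which has volume $R^Q$. For each point $p$, the point $gp$ is also uniformly distributed. So it lies within distance 1 of $A$ with probability at most $Ca R^{-Q}$. Now sum over the centers of the balls covering $Z$. \endproof

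\section{Dyadic boxes in hyperbolic space}

In this section we prove the first case of Theorem 1. The lower bound is in \cite{Hu}, so we need the following estimate. We write $D = d-1$.

\begin{prop} Suppose that $1 \le q \le D-1$ and that $Z \subset \HH^d$ is a union of $r$ unit balls. Then there is a continuous map $f : Z \to \R^q$ whose fibers obey $|f^{-1}(y)| \le C r^{1 - q/D}$.
\end{prop}

\proof We use the upper half space $\R^D \times (0, \infty)$ and a translate of the dyadic grid in $\R^D$. A dyadic cube $I$ of side $s(I)$ determines a box and a cell,
$$T(I) = I \times (0, s(I)], \qquad c(I) = I \times (s(I)/2, s(I)].$$
The cells tile $\HH^d$ and are isometric to one another. Let $\mathcal{Z}$ be the set of cells that meet the 1-neighborhood of $Z$.

\vskip5pt
{\bf Weights.} Let $L$ be the least positive integer with $2^{DL} \ge r$. The depth $\rho(c)$ of a cell $c = c(I)$ is the largest $\rho \in \{0, \dots, L\}$ so that $I$ touches hyperplanes of the grid of side $2^\rho s(I)$ in at least $q$ different coordinate directions.

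Translate the grid by a uniformly random vector in $[0, 2^M]^D$, with $M$ very large. Fix a point near $Z$. In each direction, its cube touches the grid $2^\rho$ times coarser with probability at most $2^{1-\rho}$, and these events are independent. Integrating over a neighborhood of $Z$, we see that the expected number of cells in $\mathcal{Z}$ of depth at least $\rho$ is at most $C r 2^{-q\rho}$.

Give each $c \in \mathcal{Z}$ the weight $\mu(c) = 2^{(q+1)\rho(c)}$, and give the other cells weight zero. The expected total weight is at most $C r 2^L$. So we can fix a translation for which $\mathcal{Z}$ lies in a single box and
\begin{equation} \label{total} \mu(\mathcal{Z}) \le C \, 2^{(D+1)L}. \end{equation}

\vskip5pt
{\bf Regions.} Let $J = (D+1)L$. For $0 \le j \le J$ we partition $\HH^d$ into regions of level $j$, each a union of cells. The only region of level 0 is $\HH^d$. A region of weight zero passes to the next level unchanged.

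For any other region $\Omega$, choose a smallest cube $I$ with $\mu(\Omega \cap T(I)) > \mu(\Omega)/2$. The children of $\Omega$ are $\Omega \setminus T(I)$, $\Omega \cap c(I)$, and the sets $\Omega \cap T(I')$ for the $2^D$ dyadic children $I'$ of $I$. We say that $T(I)$ and the $T(I')$ are used to split $\Omega$. By induction,
\begin{equation} \label{halving} \text{a region of level $j$ is at most one cell, or has weight at most } 2^{-j} \mu(\mathcal{Z}). \end{equation}
The defining boxes of a region are the boxes used to split its ancestors.

\vskip5pt
{\bf The map.} Fix $\eta > 0$ much smaller than the side of any cell in $\mathcal{Z}$. For $z \in Z$, let $\omega_\Omega(z)$ be the fraction of the Euclidean volume of $z + [-\eta, \eta]^d$ that lies in $\Omega$. This cube meets at most $2^d$ cells, all in $\mathcal{Z}$. Set $\gamma = 2^{-d}/(J+2)$ and $\theta_j = (j+1)\gamma$, so that $\theta_{J+1} = 2^{-d}$. For a region of level $j$, put $u_\Omega = \max(\omega_\Omega - \theta_j, 0)$. Let $p_j$ be the map whose coordinates are the functions $u_\Omega$ for all regions of level at most $j$.

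Consider the regions $\Omega$ of any level $i \le j$ with $\omega_\Omega(z) \ge \theta_i$. Call one of the $d$ coordinate directions $j$-active at $z$ if a defining box of such a region has a closed face perpendicular to that direction which meets $z + [-2\eta, 2\eta]^d$. Near $z$, the map $p_j$ depends only on the $j$-active coordinates.

Let $W_j$ be the set of points of $Z$ with fewer than $q$ directions that are $j$-active. Then $Z = W_0 \supset W_1 \supset \dots \supset W_J$. All these sets and maps are semialgebraic, so the closure $K_j$ of $p_j(W_j)$ has dimension at most $q-1$. We apply Lemma \ref{tower} to the tower
$$Z \to p_J(Z) \to p_{J-1}(Z) \to \dots \to p_0(Z),$$
with the sup metric and the number $\gamma$. This gives the map $f$.

\vskip5pt
{\bf The fibers.} Let $F$ be a fiber of $f$. Mark a region $\Omega$ of level $j$ if $\omega_\Omega(z) \ge \theta_{j+1}$ for some $z \in F \cap W_j$. In that case $u_\Omega(z) \ge \gamma$. Now $p_j(F \cap W_j)$ is covered by $q$ sets of diameter less than $\gamma$, and at any point at most $2^d$ regions of level $j$ have $u_\Omega > 0$. Hence at most $q 2^d$ regions of each level are marked. Let $\mathcal{B}_j$ be the list of boxes used to split marked regions of level at most $j$. It has at most $C(j+1)$ members.

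Take $z \in F$, and let $j$ be the largest level with $z \in W_j$. Choose a cell $c$ that fills at least a fraction $2^{-d}$ of $z + [-\eta, \eta]^d$. The region of level $j$ containing $c$ is marked. If $j = J$, then by (\ref{total}) and (\ref{halving}) there are at most $C$ possibilities for $c$.

Suppose that $j < J$. Then at least $q$ directions are $(j+1)$-active at $z$. If a region of level $i \le j+1$ has $\omega_\Omega(z) \ge \theta_i$, then all its ancestors are marked. So the $q$ faces responsible belong to boxes in $\mathcal{B}_j$. The points within bounded distance of the top of a box in $\mathcal{B}_j$ are covered by $C(j+1)$ unit balls, and we set them aside.

For the remaining points, the $q$ faces are vertical. Let $T(I)$ be the smallest of the boxes involved. Then $s(I)$ is $2^\rho$ times the side of $c$, for some $\rho \ge 0$. The $q$ faces lie over hyperplanes of the grid of side $s(I)$, which pass within $4\eta$ of $I$ and of the base of $c$. Therefore the base of $c$ touches a face of $I$ of codimension $q$, and $\rho(c) \ge \min(\rho, L)$.

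We count these cells in two ways, using the threshold $\rho_j = L - \lfloor j/(D+1) \rfloor$. For given $I$ and $\rho$, there are at most $C 2^{(D-q)\rho}$ of them. Since $D - q \ge 1$, the number with $\rho < \rho_j$ is at most $C (j+1) 2^{(D-q)\rho_j}$. Each of the others has weight at least $2^{(q+1)\rho_j}$ and lies in a marked region of level $j$. By (\ref{total}) and (\ref{halving}), their number is at most
$$C + C \, 2^{(D+1)L - j - (q+1)\rho_j} \le C \, 2^{(D-q)\rho_j}.$$
Summing over the levels, we get
$$|F| \le C \sum_{j=0}^J (j+1) 2^{(D-q)\rho_j} \le C \, 2^{(D-q)L} \le C r^{1 - q/D}.$$
\endproof

\section{One-dimensional fibers in hyperbolic space}

We now finish the proof of Theorem 1 by treating $q = d-1$. The bounds $\log r \lesssim \TO^{d-1}_{\HH^d}(r) \lesssim (\log r)^2$ are in \cite{Hu}. We will see that, at the scale $\log r$, the set $Z$ looks like a tree. A tree can be spread out in $\R^q$ when $q \ge 2$, but not when $q = 1$.

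\begin{prop} Suppose that $q = d-1 \ge 2$ and that $Z \subset \HH^d$ is a union of $r \ge 2$ unit balls. Then there is a continuous map $f : Z \to \R^q$ whose fibers obey $|f^{-1}(y)| \le C \log r$.
\end{prop}

\proof First we cut $Z$ by disjoint hyperplanes into parts of diameter at most $C \log r$. In the upper half space, let the balls have centers $(x_a, t_a)$, and rescale so that all $t_a \le 1$. Let $s_j = (10r)^{-j}$.

For each $j \ge 0$, take the closed Euclidean balls in $\R^{d-1}$ of radius $4 s_j$ around the points $x_a$ with $t_a \le s_j$. Whenever two balls meet, replace them by one ball that contains both and whose radius is at most the sum of their radii. We end with disjoint balls of radius at most $4 r s_j$. Each ball of level $j+1$ has diameter less than $s_j$, so it lies in the interior of a ball of level $j$.

The hemispheres over all these balls are finitely many hyperplanes $H_e$ with disjoint closures. They cut $\HH^d$ into convex pieces, which are the vertices of a tree with edges $e$. The outermost piece misses $Z$. In a piece just below a hemisphere of level $j$, the points of $Z$ have height at least $s_{j+1}/3$ and lie in a Euclidean half ball of radius $4 r s_j$. So $Z$ meets each piece in a set of diameter at most $C \log r$.

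Now we pass to the Klein model, where geodesics and hyperplanes are straight. Choose a linear map $\pi : \R^d \to \R^q$ that is injective on each $H_e$. Thicken the $H_e$ to very thin disjoint slabs $N_e$. Let $p$ be the map to the tree that is constant between the slabs and runs linearly along $e$ across $N_e$. We define
$$f(x) = A(p(x)) \, \pi(x),$$
where $A$ is a continuous family of homotheties of $\R^q$, indexed by the points of the tree, which we now choose.

At the vertices, we use translations $A_v$ that carry the projection of the Klein ball to disjoint closed disks. For each edge $e = vw$, pick a point $b_e \in \pi(H_e)$. Along $e$ the family has three stages. It shrinks about $A_v b_e$ until the ratio is a small number $\epsilon$. It translates $A_v b_e$ straight to $A_w b_e$. Then it expands to $A_w$. Since $q \ge 2$, for generic $b_e$ no three of the segments $[A_v b_e, A_w b_e]$ have a common point. So for small $\epsilon$, a fiber of $f$ meets the middle stage of at most two slabs.

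By convexity, the stage of $N_e$ next to $v$ is mapped into $A_v \pi(N_e)$. A chord of the Klein ball meets at most two of the slabs adjacent to $v$, because these slabs lie in disjoint half spaces. Therefore a fiber meets at most six stages altogether, and at most one of the regions between the slabs.

In a region between the slabs, the fiber lies on a geodesic. During a single stage, the points $A^{-1} y$ lie on a line $\ell \subset \R^q$. So there the fiber lies in $N_e \cap \pi^{-1}(\ell)$. If the slabs are thin enough, the part of this set in $Z$ is within hyperbolic distance 1 of the geodesic $H_e \cap \pi^{-1}(\ell)$. Hence each fiber lies near boundedly many geodesics, in boundedly many sets of diameter $C \log r$. \endproof

The next proof adapts the classical lower bound for the pathwidth of a ternary tree (see \cite{EST}).

\begin{prop} $\TO^1_{\HH^2}(r) \ge c (\log r)^2$.
\end{prop}

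\proof Let $R$ be a large integer and let $B = e^{10R}$. In the upper half plane, consider the $3^R$ points
$$\Big( \sum_{j=1}^R a_j B^j, \ 1 \Big), \qquad a_j \in \{0,1,2\}.$$
A cluster of rank $j$ is the set of these points with given digits $a_{j+1}, \dots, a_R$. For a cluster $A$, let $Z(A)$ be the union of the $R$-neighborhoods of the geodesic segments with endpoints in $A$. Let $Z$ be this set for the cluster of rank $R$. Then $|Z| \le e^{CR}$. We show that every continuous $f : Z \to \R$ has a fiber of size at least $R^2/10$.

For each of our points $P$ and $1 \le i \le R$, let $P^i$ be the point at distance $i$ directly below $P$. Let $M(P)$ be a median of the numbers $f(P^i)$.

Suppose that $P \ne P'$ and $M(P) \le y \le M(P')$. Let $U$ be the $R$-neighborhood of the segment $[P, P']$. We claim that
\begin{equation} \label{corridor} |f^{-1}(y) \cap U| \ge R/10. \end{equation}
Let $\gamma_i$ be the closed curve at distance $i$ from the segment. It passes through $P^i$ and $P'^i$. If (\ref{corridor}) fails, then the fiber misses more than $7R/10$ of these curves. By the definition of the medians, $f < y$ on one of them and $f > y$ on another. So the fiber meets every perpendicular of length $R$ to the segment. The projection to the segment is 1-Lipschitz, and the segment has length at least $2R$. This proves (\ref{corridor}) after all.

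We now show by induction that each cluster $A$ of rank $j$ contains a point $P$ with
$$|f^{-1}(M(P)) \cap Z(A)| \ge jR/10.$$
The case $j=0$ is trivial. Take such points $P_1, P_2, P_3$ in the three subclusters $A_1, A_2, A_3$, numbered so that $M(P_1) \le M(P_2) \le M(P_3)$. Consider Euclidean half disks centered on the boundary below $P_2$. The segments that define $Z(A_2)$ lie in the half disk of radius $4B^{j-1}$. The segment $[P_1, P_3]$ avoids the half disk of radius $B^j/4$. Hence its $R$-neighborhood is at distance more than 2 from $Z(A_2)$. Applying (\ref{corridor}) with $y = M(P_2)$ adds $R/10$ to the count for $P_2$. \endproof

\section{Skeleta in the Heisenberg group}

In this section we prove the upper bounds in Theorem 2. Let $N = \Gamma \backslash G$. Since $\Gamma$ acts by affine maps, $N$ has a triangulation by affine simplices. We fix a fine one and let $X$ be its lift to $G$.

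\vskip5pt
{\bf Skeleta in general position}

\begin{prop} \label{linear} If $1 \le q \le 2m$, then $\TO^q_G(r) \le C r^{(k+1)/Q}$.
\end{prop}

Since $k + 1 = Q - q$, this is the upper bound in part 1 of Theorem 2.

\proof Let $R = \lceil r^{1/Q} \rceil$. Inside a fixed simplex, a Euclidean cube of side $1/R$ is covered by $CR$ metric balls of radius $1/R$. So the intersection of any $k$-plane with a simplex of $X$ is covered by $C R^{k+1}$ such balls.

Let $\lambda_v$ be the barycentric coordinates of $X$. Let $S$ be the set where $\max_v \lambda_v$ is attained at least $q+1$ times. This is a $k$-dimensional polyhedron. By Lemma \ref{average}, we may translate $Z$ so that its intersection with the 1-neighborhood of $\delta_R S$ has size at most $C R^{k+1}$. We now work with $Z' = \delta_{1/R} Z$ and count balls of radius $1/R$.

For small $\eta > 0$, define $u_v = \max(\lambda_v/\eta - \theta, 0)$, where the function $\theta > 0$ is determined by $\sum_v u_v = 1$. Each simplex splits into at most $2^{n+1}$ polytopes on which $u$ is affine. If $u_v > 0$, then $\lambda_v > \max_w \lambda_w - \eta$. So if $\eta$ is small, then outside the $1/R$-neighborhood of $S$ at most $q$ of the $u_v$ are positive.

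Only finitely many simplices meet $Z'$. Choose generic points $a_v \in \R^q$ for their vertices, and a very small generic linear map $\pi : \R^n \to \R^q$. Let $f = \sum_v u_v a_v + \pi$. Each affine piece of $f$ has rank $q$. So each fiber meets each simplex in at most $2^{n+1}$ pieces of $k$-planes.

By genericity, $q+1$ disjoint simplices of dimension at most $q-1$ have no common point under the linear map $v \mapsto a_v$. If $\pi$ is small enough, their images do not even come within $\sup_{Z'} |\pi|$ of a common point. Consider the supports of $u$ at the points of a fiber that lie outside the neighborhood of $S$. A maximal disjoint family of these supports has at most $q$ members. So this part of the fiber lies in the stars of at most $q^2$ vertices, and it is covered by $C R^{k+1}$ balls of radius $1/R$. \endproof

\vskip5pt
{\bf Horizontal skeleta}
\vskip5pt

When $k \le m$ we can use a smaller skeleton. We need to know that its complement can be pushed into a complex of dimension $q-1$.

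\begin{lemma} \label{obstruction} Suppose that $q \ge 3$, that $S' \subset N$ is a compact subpolyhedron of dimension at most $k$, and that the pair $(N, S')$ is $k$-connected. Then the identity map of $N \setminus S'$ is homotopic to a map into a compact polyhedron of dimension at most $q-1$.
\end{lemma}

\proof Let $E$ be the complement of an open regular neighborhood of $S'$. Since $S'$ has codimension at least 3, we have $\pi_1(E) = \pi_1(N)$. So every local system $\mathcal{L}$ on $E$ extends to $N$. By duality and excision,
$$H^i(E; \mathcal{L}) = H_{n-i}(N, S'; \mathcal{L}) = 0 \qquad \text{for } i \ge q.$$
The obstructions to deforming the identity of $E$ into the $(q-1)$-skeleton lie in these groups, with coefficients $\pi_i(E, E^{(q-1)})$. \endproof

\begin{lemma} \label{skeleton} Suppose that $1 \le k \le m$. There are a closed $\Gamma$-invariant set $S \subset G$ and a locally finite $\Gamma$-invariant polyhedron $K$ of dimension at most $q-1$ with the following properties.

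1. For $\lambda \ge 1$, the part of $S$ in any unit ball is covered by $C \lambda^k$ balls of radius $1/\lambda$.

2. For each $\eta > 0$, there is a continuous $\Gamma$-equivariant map $P : G \to G$ that sends every point at distance at least $\eta$ from $S$ into $K$. It moves points a distance at most $C$, independent of $\eta$.

3. If $k = 1$, then in addition $\delta_2 S \subset S$, the map $P$ is the identity on $S$, and $P^{-1}(S) = S$.
\end{lemma}

\proof We first define $S$. If $k = 1$, let $S$ be the union of the $\Gamma$-translates of the $2m$ coordinate axes in the $x$ and $y$ directions. These lines are horizontal, and $\delta_2 S \subset S$. The image $\bar S \subset N$ is a wedge of circles that generates $\pi_1(N)$.

If $k \ge 2$, we build $S$ from jets. For a $C^2$ function $u$ on an open subset of $\R^m$, the map $y \mapsto (\nabla u(y), y, u(y))$ is horizontal. The group $\Gamma$ permutes these graphs, acting on $\R^m$ by translations. Choose a generic equivariant map $y$ from the vertices of $X$ to $\R^m$, and extend it linearly. Since $k \le m$, it embeds each simplex of $X^{(k)}$.

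By induction on the dimension, choose for each such simplex $\sigma$ a semialgebraic $C^2$ function $u_\sigma$ near $y(\sigma)$ that agrees with $u_\tau$ near $y(\tau)$ for every face $\tau$. This is possible because the germs on the faces fit together near $y(\partial \sigma)$, and we can extend with a piecewise polynomial cutoff. We make these choices equivariantly. The graphs define an equivariant map $\phi : X^{(k)} \to G$, which is semialgebraic and Lipschitz on each simplex. Let $S$ be its image.

Property 1 now holds in both cases. Triangulate $N$ so that the image $\bar S$ of $S$ is a full subcomplex \cite{L}. Let $A$ be the union of the closed simplices that miss $\bar S$. Then $N \setminus \bar S$ deformation retracts to $A$ along paths that stay in single simplices. We claim that the inclusion $A \to N$ is homotopic to a map into a compact polyhedron $\bar K$ of dimension at most $q-1$. When $k=1$, we claim that the homotopy can avoid $\bar S$.

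Suppose that $k \ge 2$, so that $q \ge m+1 \ge 3$. Since $G$ is contractible, $\phi$ is equivariantly homotopic to the inclusion of $X^{(k)}$. Since $n \ge 2k+1$, we can approximate the quotient of $\phi$ by a PL embedding with image $S' \subset N \setminus A$. The pair $(N, S')$ is $k$-connected, and Lemma \ref{obstruction} proves the claim. If $k = 1$ and $m \ge 2$, we apply that lemma to $\bar S$ itself.

Suppose that $k = m = 1$. Then $N$ is $[0,1] \times T^2$ with $(0,y,z)$ glued to $(1, y, z+y)$. The set $\bar S$ is the union of $[0,1] \times \{0\}$ and the circle $\{x = 0, z = 0\}$. Its complement is homotopy equivalent to a punctured torus with a cylinder attached along the circles $\{z = 1/2\}$ and $\{z = y + 1/2\}$. The punctured torus deformation retracts to the union of these two circles, and the resulting complex collapses to a graph. This proves the claim in the last case.

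Concatenating, we get a homotopy $H_t : N \setminus \bar S \to N$ from the inclusion to a map into $\bar K$. Since $A$ is compact, the lifts of its tracks have bounded diameter. Choose a continuous $\tau : N \to [0,1]$ that vanishes near $\bar S$ and equals 1 at distance at least $\eta$ from $\bar S$. We let $P$ be the lift of $x \mapsto H_{\tau(x)}(x)$ that is the identity near $S$, and we let $K$ be the preimage of $\bar K$. \endproof

The following proposition gives the upper bounds in parts 2 and 3 of Theorem 2.

\begin{prop} If $1 \le k \le m$, then $\TO^q_G(r) \le C(m,\epsilon) \, r^{k/Q + \epsilon}$ for every $\epsilon > 0$. If $k = 1$, then $\TO^q_G(r) \le C r^{1/Q}$.
\end{prop}

\proof Fix an integer $\lambda \ge 2$ and let $R_j = \lambda^j$. Let $J$ be the least positive integer with $R_J^Q \ge r$. For $1 \le j \le J$, dilate the objects of Lemma \ref{skeleton} by $R_j$. We get sets $S_j$ and $K_j$, and maps $P_j$ that move points by at most $C R_j$. The map $P_j$ sends points at distance at least $\eta_j$ from $S_j$ into $K_j$, where we are free to choose $\eta_j$. All these objects are invariant under $\delta_{R_J} \Gamma$.

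For $x \in Z$, put $x_0 = x$ and $x_j = P_j(x_{j-1})$. Then $x_j$ is within $C R_j$ of $x$. Call $j$ good for $x$ if $x_j \in K_j$. If $j$ is not good, then $x_{j-1}$ is within $\eta_j$ of $S_j$. Apply Lemma \ref{tower} to the maps $P_j$, with $\gamma = 1$. We get a map $f$ so that for each fiber $F$ and each $j$,
\begin{equation} \label{local} \text{the points of $F$ for which $j$ is good lie in $q$ balls of radius } C R_j. \end{equation}

For the first estimate, take $\eta_j = R_{j-1}$. If $j$ is not good for $x$, then $x$ lies in the $C R_{j-1}$-neighborhood $A_j$ of $S_j$. By property 1, the part of $A_j$ in a ball of radius $R_j$ is covered by $C_1 \lambda^k$ balls of radius $R_{j-1}$, where $C_1$ does not depend on $\lambda$. So the part of $A_1 \cap \dots \cap A_j$ in such a ball has size at most $(C_1 \lambda^k)^j$.

By Lemma \ref{average}, we may translate $Z$ at the outset so that
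$$|Z \cap A_1 \cap \dots \cap A_J| \le C (C_1 \lambda^k)^J.$$
This accounts for the points with no good index. By (\ref{local}), the points of $F$ whose least good index is $j$ form a set of size at most $C \lambda^Q (C_1 \lambda^k)^{j-1}$. Summing, $|F| \le C(\lambda) (C_1 \lambda^k)^J$. We finish by choosing $\lambda$ so large that $C_1 \le \lambda^\epsilon$.

For the second estimate, take $k = 1$ and $\lambda = 2$. By property 3, the sets $S_j$ decrease with $j$, and the preimage of $S_j$ under $P_{j-1} \circ \dots \circ P_1$ is exactly $S_j$. This composition is equivariant under a cocompact lattice that preserves $S_j$. So we can choose $\eta_1, \eta_2, \dots$ in turn, so small that whenever $j$ is not good for $x$, the point $x$ itself is within distance 1 of $S_j$.

By Lemma \ref{average}, we may assume that the points of $Z$ for which $J$ is not good form a set of size at most $C R_J$. For any other point of $F$, let $j < J$ be the largest index that is not good, with $j = 0$ if there is none. By (\ref{local}), the point lies in one of $q$ balls of radius $C R_{j+1}$. If $j \ge 1$, it also lies within distance 1 of $S_j$. These points form a set of size at most $C R_j$. Hence $|F| \le C \sum_{j=0}^J R_j \le C r^{1/Q}$. \endproof

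\section{Sets with large fibers}

In this section we prove the lower bounds in Theorem 2. In both ranges, the extremal sets are comparable to metric balls.

\begin{prop} \label{lower} If $1 \le q \le m$, then $\TO^q_G(r) \ge c \, r^{(Q-q)/Q}$.
\end{prop}

\proof Let $R$ be large. Consider the simplicial complex whose simplices are the subsets of $\Gamma$ with at most $q+1$ elements and diameter at most $2R$. Since $\Gamma$ is torsion free, it acts freely on the set of simplices. We map this complex equivariantly to $G$, extending the inclusion of $\Gamma$, one orbit of simplices at a time. Since $q \le m$, the theorem of Wenger and Young lets us make the map $CR$-Lipschitz on each standard simplex. So the image of each $q$-simplex has size at most $C R^q$.

Let $V$ be the set of points of $\Gamma$ within distance $R$ of the identity. It has about $R^Q$ elements, and it spans the $q$-skeleton of a simplex. The image of this skeleton lies in a ball $Z$ of radius $CR$, and $|Z| \le C R^Q$. Let $f : Z \to \R^q$ be continuous. By Gromov's theorem, some fiber $F$ meets the images of at least $c R^{Q(q+1)}$ of the $q$-simplices.

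On the other hand, there are at most $C R^{Qq}$ orbits of $q$-simplices. In each orbit, at most $C R^q$ simplices have images that meet a given unit ball. Therefore
$$|F| \ge c R^{Q(q+1) - Qq - q} = c R^{Q-q}.$$
\endproof

\begin{prop} If $1 \le q \le 2m$, then $\TO^q_G(r) \ge c \, r^{k/Q}$.
\end{prop}

\proof Run the proof of Proposition \ref{lower} with the integer points of the Euclidean cube $[-R,R]^n$ and with affine simplices. It shows that every continuous map from this cube to $\R^q$ has a fiber that cannot be covered by fewer than $c R^k$ Euclidean unit balls.

Let $Z \subset G$ be the box where $|x_i| \le R$, $|y_i| \le R$ and $|z| \le R^2$. Then $|Z| \le C R^Q$. The map $(x,y,z) \mapsto (x,y,z/R)$ is a homeomorphism from $Z$ to the cube. Since $dz = x \cdot dy$ along horizontal curves, it takes each unit ball that meets $Z$ to a set of bounded Euclidean diameter. So every continuous map from $Z$ to $\R^q$ has a fiber of size at least $c R^k$. \endproof

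Since $k = Q - q - 1$, this completes the proof of Theorem 2.

\end{document}
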